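\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\newenvironment{Pf}{\medskip \noindent {\bf Proof: }}
   {$\diamondsuit$ \medskip}

\begin{document}

\begin{center}
{\Large An elementary classification of codimension-one Heisenberg actions on compact Lorentz manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small We give a short, self-contained proof of Melnick's classification of isometric actions of the $(2n+1)$-dimensional Heisenberg group on compact Lorentz manifolds of dimension $2n+2$. The proof needs neither Gromov's centralizer theorem nor the classification of compact homogeneous Lorentz manifolds. It applies to smooth actions as well as to real-analytic ones.}
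\end{quotation}

\section{Introduction}

The Heisenberg groups $H_n$ appear in the list, due to Adams and Stuck \cite{AS} and to Zeghib \cite{Ze1}, \cite{Ze2}, of Lie groups that can act isometrically on a compact Lorentz manifold. Their orbits are lightlike, so the manifold has dimension at least $2n+2$. Melnick \cite{Me} determined the real-analytic actions in this lowest dimension. From a suitable path $\Phi$ in $\mathrm{Aut}(H_n)$ she builds a Lorentz $H_n$-space $\R *_\Phi H_n$. Her main theorem (\cite{Me} 4.9) says that these spaces account for all the universal covers, and says when two of them coincide.

Her proof obtains Killing fields commuting with $H_n$ from Gromov's centralizer theorem \cite{Gr}, which requires analyticity. She uses them to show that the action on the universal cover is free and proper. The argument then divides according to the dimension of the centralizer, and one case rests on Zeghib's classification of compact homogeneous Lorentz manifolds \cite{Ze1}. We know of no other proof in the literature.

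\medskip
{\bf Statement of Results.} The terms below are defined in Sections 2 and 3. We prove the following in both the smooth and the real-analytic category.

\medskip
{\bf Theorem \ref{classification}} \emph{The construction $(\Phi,Z_0) \mapsto (\R *_\Phi H_n, Z_0)$ matches the following two sets bijectively:}

\emph{(a) equivariant isometry classes of universal covers of compact Lorentz manifolds carrying a codimension-one $H_n$-action;}

\emph{(b) equivalence classes of lattice-compatible, metric-defining pairs $(\Phi,Z_0)$.}

\noindent\emph{Moreover, two lattice-compatible, metric-defining paths are equivalent exactly when their spaces are equivariantly isometric for some choice of the generators $Z_0$.}

\medskip
The real-analytic case is Melnick's theorem. The generator $Z_0$ of the center fixes the scale of the metric. It is recorded in \cite{Me} 3.4, and is left implicit in \cite{Me} 4.9 by the convention that it may be chosen freely. The last sentence of the theorem covers that formulation. We also recover her description of the fundamental group, now for smooth actions (Corollary \ref{topology}).

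The proof has three parts. First, the Killing equation shows that the one-form $\ip{Z_0^*,\cdot}$ is closed. Integrating it, along with one linear differential equation, identifies the universal cover with $\R *_\Phi H_n$. Second, the deck group acts affinely on $H_n$ modulo its center, and a fixed-point argument produces the lattice. Third, the identification is valid for every choice of auxiliary data, so equivalent paths give isometric spaces with no further computation.

The spaces $\R *_\Phi H_n$, the transverse field $W$, and the bracket relation in Lemma \ref{killing} are all taken from \cite{Me}. Proposition \ref{orbits} is due to Adams and Stuck. We include a proof, assembled from arguments that are standard in the subject, so that the only outside facts needed are textbook ones. The product decomposition given by a nonsingular closed one-form is classical (see \cite{Ti}). When $\Phi$ is a one-parameter group, Proposition \ref{lattice} is essentially a case of Mostow's theorem on lattices and nilradicals (\cite{Ra} 3.3). Related results are those of Hector, Ghys and Moriyama \cite{HGM} on codimension-one locally free actions of nilpotent groups, and of Hanounah, Kath, Mehidi and Zeghib \cite{HKMZ} on compact locally homogeneous plane waves. We use none of these three results.

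\section{Definitions}

Manifolds are connected and have no boundary. Manifolds, metrics, actions and paths are either all smooth or all real-analytic. Our constructions use only linear algebra, primitives, ordinary differential equations and the inverse function theorem, so they stay in the chosen category.

Write $H = H_n$ for the simply connected Heisenberg group of dimension $2n+1$, where $n \geq 1$. Let $\h$ be its Lie algebra of \emph{right}-invariant vector fields, with center $\z$. Thus
$$e^X e^Y = e^{X+Y-\frac12 [X,Y]}.$$
For a left action of $H$, the map sending $X \in \h$ to the generator $X^*$ of the flow $e^{sX}$ preserves brackets. A \emph{codimension-one action} is a locally faithful isometric action of $H$ on a Lorentz manifold of dimension $2n+2$. A \emph{lattice} is a discrete cocompact subgroup.

Choose a generator $Z_0$ of $\z$ and a complement $\p$ to $\z$. Define $\omega_0$ on $\h$ by $[X,Y] = \omega_0(X,Y)Z_0$; it is nondegenerate on $\p$. Consider two sets:
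\begin{itemize}
\item $\mathcal Q$, the positive semidefinite symmetric forms on $\h$ with kernel $\z$;
\item $\mathcal M(\p,Z_0)$, the derivations $\nu$ of $\h$ with $\nu Z_0 = 0$, $\nu\p \subseteq \p$, and $\omega_0(X,\nu X) > 0$ for all nonzero $X \in \p$.
\end{itemize}
They correspond bijectively under the relation
\begin{equation}\label{dict}
q(\nu X, Y) = \omega_0(X,Y) \qquad (X,Y \in \h).
\end{equation}
Indeed, on $\p$ this relation matches nondegenerate bilinear forms $q$ with invertible maps $\nu$, and it gives $q(\nu X,\nu Y) = \omega_0(X,\nu Y)$. The last expression is symmetric in $X$ and $Y$ exactly when $\nu$, extended by $\nu Z_0=0$, is a derivation. It is positive definite exactly when the inequality above holds.

For a path $\Phi : \R \to \mathrm{Aut}(H)$, let $\varphi_t \in \mathrm{Aut}(\h)$ be the derivative of $\Phi_t$, and put $\nu_t = \varphi_t^{-1}\dot\varphi_t$. The pair $(\Phi,Z_0)$ is \emph{metric-defining} if there is a $\p$ with $\nu_t \in \mathcal M(\p,Z_0)$ for all $t$. Then $\p$ is the image of $\nu_t$, and we write $q_t$ for the form corresponding to $\nu_t$. The path $\Phi$ is \emph{metric-defining} if such a $Z_0$ exists; it is then unique up to a positive factor. The path, or the pair, is \emph{lattice-compatible} if $\Phi_1$ preserves a lattice of $H$ and
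$$\Phi_{j+t} = \Phi_j \Phi_t \qquad (j \in \Z,\ t \in \R).$$
In that case $\Phi_0 = \mathrm{Id}$.

Two metric-defining paths $\Phi$ and $\Phi'$ are \emph{equivalent} if, for some $c \neq 0$ and $d \in \R$, the derivations $c\,\nu'_{ct+d}$ and $\nu_t$ induce the same map of $\h/\z$ for all $t$. In the notation of \cite{Me}, this reads $c\,\nu'_{ct+d} = a\nu_t a^{-1}$, where $a : \p \to \p'$ is projection along $\z$. The pairs $(\Phi,Z_0)$ and $(\Phi',Z_0')$ are \emph{equivalent} if this holds with $Z_0' = cZ_0$. When $Z_0' = cZ_0$, relation (\ref{dict}) gives $q_t(\nu_t X,Y) = q'_s(c\,\nu'_s X,Y)$ for all $s$ and $t$. Hence two pairs are equivalent if and only if, for some $c \neq 0$ and $d$,
\begin{equation}\label{equiv}
Z_0' = cZ_0 \qquad \mbox{and} \qquad q'_{ct+d} = q_t \ \mbox{ for all } t.
\end{equation}

\section{Construction of $H$-actions}

Section 3.1 reduces the Killing equation to one bracket relation, which will serve both to build actions and to classify them. Section 3.2 recalls Melnick's spaces and their compact quotients.

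\subsection{The Killing equation}

Given an action of $H$ on a Lorentz manifold, set $q_x(X,Y) = \ip{X^*,Y^*}_x$. Suppose the manifold has dimension $2n+2$ and that
\begin{center}
$(*)$ \quad the action is locally free, $q_x \in \mathcal Q$, and $q_{h.x} = q_x$ for all $h$ and $x$.
\end{center}
Fix $Z_0$ and $\p$, and let $\nu_x$ correspond to $q_x$ under (\ref{dict}). The orthogonal complement of $\{X^*(x) : X \in \p\}$ is a Lorentz plane containing the nonzero isotropic vector $Z_0^*(x)$. So there is a unique vector field $W$ with
\begin{equation}\label{W}
\ip{W,W} = 0, \qquad \ip{W,Z_0^*} = 1, \qquad \ip{W,X^*} = 0 \quad (X \in \p).
\end{equation}
Together, $W$ and the fields $X^*$ span every tangent space.

\begin{lmm}\label{killing}
Under these assumptions, the action is isometric if and only if
\begin{equation}\label{bracket}
[W,K^*](x) = (\nu_x K)^*(x) \qquad \mbox{for all } K \in \h \mbox{ and all } x.
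\end{equation}
\end{lmm}

\begin{Pf}
If $A$ and $B$ are among the fields $W$ and $X^*$, then $\ip{A,B}$ is constant on orbits. The Lie derivative of the metric along $K^*$, evaluated on $(A,B)$, is therefore $\ip{[A,K^*],B} + \ip{A,[B,K^*]}$. On $(X^*,Y^*)$ this vanishes, because $[\h,\h] = \z$ is the kernel of $q_x$. On $(W,Y^*)$ and $(W,W)$ it equals
$$\ip{[W,K^*],Y^*} - \omega_0(K,Y) \qquad \mbox{and} \qquad 2\ip{[W,K^*],W}.$$
By (\ref{dict}) and (\ref{W}), these all vanish exactly when $[W,K^*]$ has the same inner products as $(\nu_x K)^*$ with every $Y^*$ and with $W$.
\end{Pf}

\subsection{The spaces $\R *_\Phi H$ and their compact quotients}

Let $(\Phi,Z_0)$ be metric-defining. The space $(\R *_\Phi H, Z_0)$ is $\R \times H$ with the action
$$h.(t,g) = (t,\Phi_t(h)g)$$
and the Lorentz metric for which $\ip{X^*,Y^*} = q_t(X,Y)$ and $W = \partial/\partial t$ satisfies (\ref{W}). Note that $\ip{Z_0^*,\cdot} = dt$.

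\begin{propn}\label{models}
The action on $(\R *_\Phi H,Z_0)$ is isometric. If $\Phi$ is lattice-compatible, this space is the universal cover of a compact Lorentz manifold with a codimension-one action.
\end{propn}

\begin{Pf}
Condition $(*)$ holds by construction. On $\{t\} \times H$, the field $K^*$ is the right-invariant field $\varphi_t K$. Thus $[W,K^*]$ is $\dot\varphi_t K = \varphi_t \nu_t K$, which is $(\nu_t K)^*$, and Lemma \ref{killing} applies.

Suppose $\Phi$ is lattice-compatible, with $\Phi_1$ preserving the lattice $L$. The maps
$$(t,g) \mapsto (t+j,\Phi_j(g)\lambda) \qquad (j \in \Z,\ \lambda \in L)$$
form a group acting freely and properly. The quotient is the mapping torus of $\Phi_1$ on $H/L$, so it is compact. The identity $\Phi_{j+t} = \Phi_j\Phi_t$ shows that these maps commute with $H$, and that $\nu_{t+j} = \nu_t$. They therefore preserve the fields $X^*$ and $W$ and all inner products of these fields. Hence the metric and the action pass to the quotient.
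\end{Pf}

\section{Classification of $H$-actions}

Section 4.1 verifies $(*)$ on a compact manifold. Section 4.2 determines the universal cover, Section 4.3 finds the lattice, and Section 4.4 completes the proof.

\subsection{The metric along orbits}

\begin{propn}[Adams and Stuck \cite{AS} 6.8, 7.4]\label{orbits}
Every locally faithful isometric action of $H$ on a compact Lorentz manifold satisfies $(*)$.
\end{propn}

\begin{Pf}
Since $\h$ is two-step nilpotent,
\begin{equation}\label{transport}
X^*(e^{sK}.x) = e^{sK}_* \big( (X + s[K,X])^*(x) \big).
\end{equation}
Given $X \notin \z$, choose $K$ with $[K,X] = Z_0$. Then
$$q_{e^{sK}.x}(X,X) = q_x(X,X) + 2s\,q_x(X,Z_0) + s^2 q_x(Z_0,Z_0).$$
The left side is bounded in $s$ by compactness, so $q_x(X,Z_0) = q_x(Z_0,Z_0) = 0$. Thus $\z$ lies in the kernel of $q_x$, and (\ref{transport}) gives $q_{h.x} = q_x$.

Next, $Z_0^*$ has no zero. Suppose $Z_0^*(x) = 0$, and let $A$ be the skew-adjoint map $(\nabla Z_0^*)_x$. Differentiating $\ip{Z_0^*,Z_0^*} = 0$ twice at $x$ gives $\ip{Av,Av} = 0$ for all $v$. In Lorentz signature this forces $A$ to have rank at most one. A skew-adjoint map has even rank, so $A = 0$. A Killing field is determined by its value and covariant derivative at one point, so $Z_0^* \equiv 0$, contrary to local faithfulness.

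Now each $X^*(x)$ is orthogonal to the nonzero isotropic vector $Z_0^*(x)$. Hence $q_x(X,X) \geq 0$, with equality only if $X^*(x) \in \R Z_0^*(x)$. It remains to exclude equality for $X \notin \z$. After subtracting a multiple of $Z_0$, we would have $X^*(x) = 0$. Take $K$ with $[K,X] = Z_0$ and apply (\ref{transport}) to $X - sZ_0$. It shows that $Z_0^* = s^{-1}X^*$ at $e^{sK}.x$. Any accumulation point of $e^{sK}.x$ as $s \to \infty$ is then a zero of $Z_0^*$, a contradiction.
\end{Pf}

\subsection{The universal cover}

From now on, $M$ is a compact Lorentz manifold with a codimension-one action. Because $H$ is simply connected, the action lifts to $\widetilde M$, where it commutes with the deck group $\Gamma$.

\begin{thm}\label{cover}
Let $Z_0$, $\p$ and $x_0 \in \widetilde M$ be arbitrary. There is a metric-defining pair $(\Phi,Z_0)$, with complement $\p$ and $\Phi_0 = \mathrm{Id}$, and an equivariant isometry $(\R *_\Phi H,Z_0) \to \widetilde M$ sending $(0,e)$ to $x_0$.
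\end{thm}

\begin{Pf}
By Proposition \ref{orbits} and Lemma \ref{killing}, the field $W$ is defined on $M$ and satisfies (\ref{bracket}). It is complete because $M$ is compact. Let $w_s$ be its flow on $\widetilde M$.

{\bf step 1}: coordinates.

The form $\ip{Z_0^*,\cdot}$ equals $1$ on $W$ and $0$ on every $X^*$. By (\ref{bracket}), it also vanishes on all brackets of these fields, so it is closed. On $\widetilde M$, write it as $dt$ with $t(x_0) = 0$. Then $t$ is $H$-invariant and $t \circ w_s = t+s$.

It follows that $(s,y) \mapsto w_s(y)$ is a diffeomorphism $\R \times t^{-1}(0) \to \widetilde M$. Each level of $t$ is therefore connected and simply connected. The $H$-orbits in a level are open in it, so the level is a single orbit. The orbit map from $H$ is a covering, hence a diffeomorphism. We may thus identify $\R \times H$ with $\widetilde M$ by
$$(t,g) \mapsto w_t(g.x_0).$$
In these coordinates $W = \partial/\partial t$, and $H$ acts on $\{0\} \times H$ by left translations. Since $q_x$ and $\nu_x$ are constant on orbits, they are functions $q_t$ and $\nu_t$ of $t$ alone.

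{\bf step 2}: the action.

Solve $\dot\varphi_t = \varphi_t\nu_t$ with $\varphi_0 = \mathrm{Id}$. Each $\nu_t$ is a derivation, so $\varphi_t$ is the derivative of an automorphism $\Phi_t$ of $H$, and $(\Phi,Z_0)$ is metric-defining.

Fix $g \in H$, and define $B_t : \h \to T_gH$ by $B_tX = X^*(t,g)$. Equation (\ref{bracket}) says $\dot B_t = B_t\nu_t$, so $B_t = B_0\varphi_t$. That is, $X^*$ is the right-invariant field $\varphi_tX$ on $\{t\} \times H$. Hence $h.(t,g) = (t,\Phi_t(h)g)$. The metric is that of $(\R *_\Phi H,Z_0)$, since the two give the same inner products to $W$ and the fields $X^*$.
\end{Pf}

\subsection{The deck group}

Identify $\widetilde M$ with $\R *_\Phi H$ by Theorem \ref{cover}. Let $\gamma \in \Gamma$, and write $\gamma(0,e) = (\tau,k)$. Since $\gamma$ commutes with $H$ and with the flow of $W$,
\begin{equation}\label{deck}
\gamma(t,g) = (t+\tau,\Phi_\tau(g)k).
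\end{equation}
Comparing $\gamma(h.(t,e))$ with $h.\gamma(t,e)$ then gives
\begin{equation}\label{period}
\Phi_{\tau+t} = \Phi_\tau\Phi_t \qquad \mbox{for all } t.
\end{equation}
The map $\gamma \mapsto \tau$ is a homomorphism. Its image $T \subset \R$ is nonzero, as otherwise the unbounded function $t$ would descend to $M$. Its kernel $\Gamma_0$ consists of the right translations by a discrete subgroup $L < H$.

Let $g \mapsto \bar g$ be the homomorphism $H \to \p$ that sends $e^{X+sZ_0}$ to $X$, for $X \in \p$. Each $\varphi_t$ preserves $\p$ and fixes $Z_0$. By (\ref{deck}), $\Gamma$ acts on $\p$ by the affine maps
$$v \mapsto \varphi_\tau v + \bar k,$$
and $\Gamma_0$ acts by the translations in $\Lambda = \{\bar k : k \in L\}$. Since $\Gamma_0$ is normal, $\varphi_\tau\Lambda = \Lambda$ for all $\tau \in T$.

\begin{propn}\label{lattice}
The group $\Lambda$ is a lattice in $\p$, and some lattice of $H$ is preserved by $\Phi_\tau$ for all $\tau \in T$.
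\end{propn}

\begin{Pf}
{\bf step 1}: $\Lambda$ spans $\p$.

Let $U$ be the span of $\Lambda$, and put $E = \p/U$. It suffices to show that the vector space $E$ is a continuous image of a compact space. The group $T$ is cyclic or dense.

If $T$ is cyclic, then $H/L$ is a fiber of the map $M \to \R/T$ induced by $t$, so it is compact. It maps onto $E$ by $g \mapsto \bar g$.

Suppose $T$ is dense. By continuity, every $\varphi_t$ preserves $U$, and hence so does $\nu_0 = \dot\varphi_0$. The map $\nu_0$ is invertible on $\p$, and therefore on $E$. So $\varphi_\tau - \mathrm{Id} = \tau\nu_0 + O(\tau^2)$ is invertible on $E$ for some small $\tau \in T$. A corresponding element of $\Gamma$ has a unique fixed point $v_0$ in $E$. But $\Gamma$ acts on $E$ through the abelian group $\Gamma/\Gamma_0 \cong T$, so all of $\Gamma$ fixes $v_0$. Define
$$f : \widetilde M \to E, \qquad f(t,g) = \varphi_t^{-1}(\bar g - v_0).$$
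For any $\gamma$ as in (\ref{deck}), we have $v_0 = \varphi_\tau v_0 + \bar k$ in $E$. With (\ref{period}), this gives
$$f(\gamma(t,g)) = \varphi_t^{-1}\varphi_\tau^{-1}(\varphi_\tau \bar g + \bar k - v_0) = f(t,g).$$
Thus $f$ descends to a continuous map of $M$ onto $E$.

{\bf step 2}: the lattices.

As $L$ is discrete, $L \cap \exp\z \subseteq \exp(\epsilon\Z Z_0)$ for some $\epsilon > 0$. The commutator of $k,k' \in L$ is $\exp(-\omega_0(\bar k,\bar k')Z_0)$, so $\omega_0(\Lambda,\Lambda) \subseteq \epsilon\Z$. By step 1, $\Lambda$ contains a basis $v_1,\ldots,v_{2n}$ of $\p$. The linear isomorphism $v \mapsto (\omega_0(v,v_i))_i$ carries $\Lambda$ into $(\epsilon\Z)^{2n}$. Hence $\Lambda$ is discrete, and so is a lattice in $\p$. By the group law,
$$\exp\left(\Lambda + \tfrac{\epsilon}{2}\Z Z_0\right)$$
is a subgroup of $H$. It is discrete and cocompact, and $\Phi_\tau$ preserves it for every $\tau \in T$.
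\end{Pf}

The next statement is not needed for the classification. For real-analytic actions, compare \cite{Me} 4.6 and 4.7.

\begin{cor}\label{topology}
The group $L$ is a lattice in $H$. The orbits in $M$ are the fibers of a bundle over $S^1$ with fiber $H/L$, and $\pi_1(M) \cong \Z \ltimes L$.
\end{cor}

\begin{Pf}
The group $L$ projects onto the lattice $\Lambda$, and it contains nontrivial commutators, which are central. So $H = CL$ for a compact set $C$. Every $\tau \in T$ is then realized by some $\gamma$ with $k \in C$. The orbit $\Gamma(0,e)$ meets $[-1,1] \times C$ in a finite set, so $T \cong \Z$. By (\ref{deck}), $M$ is the mapping torus of a diffeomorphism of $H/L$, and the extension $\Gamma$ of $\Z$ by $\Gamma_0 \cong L$ splits.
\end{Pf}

\subsection{Complete classification}

\begin{thm}[Classification]\label{classification}
In the smooth and in the real-analytic category, the construction $(\Phi,Z_0) \mapsto (\R *_\Phi H_n, Z_0)$ matches the following two sets bijectively:

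(a) equivariant isometry classes of universal covers of compact Lorentz manifolds carrying a codimension-one $H_n$-action;

(b) equivalence classes of lattice-compatible, metric-defining pairs $(\Phi,Z_0)$.

\noindent Moreover, two lattice-compatible, metric-defining paths are equivalent exactly when their spaces are equivariantly isometric for some choice of the generators $Z_0$.
\end{thm}

\begin{Pf}
By Proposition \ref{models}, each pair in (b) yields a space in (a).

{\bf step 1}: every space in (a) arises.

Apply Theorem \ref{cover} with any choices, and pick a nonzero $\tau \in T$. Replacing $Z_0$ by $Z_0/\tau$ replaces $t$ by $t/\tau$, so we may assume from the start that $1 \in T$. Then $\Phi$ is lattice-compatible, by (\ref{period}) and Proposition \ref{lattice}.

{\bf step 2}: isometric spaces come from equivalent pairs.

Let $\theta : (\R *_\Phi H,Z_0) \to (\R *_{\Phi'} H,Z_0')$ be an equivariant isometry, and write $Z_0' = cZ_0$. Since $\theta$ preserves each field $X^*$, it pulls $dt'$ back to $\ip{cZ_0^*,\cdot} = c\,dt$. So $t' \circ \theta = ct+d$ for some $d$. Since $\theta$ also preserves the forms $q_x$, we get $q'_{ct+d} = q_t$. This is (\ref{equiv}).

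{\bf step 3}: equivalent pairs give isometric spaces.

Suppose two pairs in (b) satisfy (\ref{equiv}). By Proposition \ref{models}, Theorem \ref{cover} applies to $(\R *_\Phi H,Z_0)$. Apply it with the generator $Z_0'$, the complement $\p'$, and a base point on the level $t = -d/c$. The new first coordinate is $s = ct+d$, and the form on the level $s$ is $q_t = q'_s$. The path produced by the theorem therefore has logarithmic derivative $\nu'_s$ and starts at the identity, so it is $\Phi'$. This gives the required equivariant isometry.

{\bf step 4}: paths.

Suppose $\Phi$ and $\Phi'$ are equivalent paths with constant $c$, and $(\Phi,Z_0)$ is metric-defining. Passing from $(\nu_t,Z_0)$ to $(\nu'_{ct+d},cZ_0)$ multiplies $\omega_0(X,\nu X)$ by $c^{-2} > 0$. So $(\Phi',cZ_0)$ is metric-defining, and it is equivalent to $(\Phi,Z_0)$. Conversely, equivalent pairs have equivalent paths. The last assertion now follows from steps 2 and 3.
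\end{Pf}

{\bf Remark:} For $b>0$, replacing $Z_0$ by $bZ_0$ while keeping $\Phi$ divides the metric by $b$. Equivalence classes of paths alone thus correspond to the spaces in (a) up to a constant factor in the metric. For $b \neq 1$ this factor does change the equivariant isometry class, because it changes the maximum of $\ip{X^*,X^*}$ for $X \notin \z$. This is why (b) records $Z_0$.

\begin{thebibliography}{HKMZ}

\bibitem[AS]{AS} S. Adams and G. Stuck, \emph{The isometry group of a compact Lorentz manifold, I}, Invent. Math. 129 (1997), 239--261.

\bibitem[Gr]{Gr} M. Gromov, \emph{Rigid transformations groups}, in G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours 33, Hermann, Paris, 1988, 65--139.

\bibitem[HGM]{HGM} G. Hector, \'E. Ghys and Y. Moriyama, \emph{On codimension one nilfoliations and a theorem of Malcev}, Topology 28 (1989), 197--210.

\bibitem[HKMZ]{HKMZ} M. Hanounah, I. Kath, L. Mehidi and A. Zeghib, \emph{Topology and dynamics of compact plane waves}, arXiv:2309.14955.

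\bibitem[Me]{Me} K. Melnick, \emph{Isometric actions of Heisenberg groups on compact Lorentz manifolds}, Geom. Dedicata 126 (2007), 131--154. Statement numbers refer to arXiv:math/0501235.

\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem[Ti]{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970), 153--154.

\bibitem[Ze1]{Ze1} A. Zeghib, \emph{Sur les espaces-temps homog\`enes}, Geom. Topol. Monogr. 1 (1998), 551--576.

\bibitem[Ze2]{Ze2} A. Zeghib, \emph{The identity component of the isometry group of a compact Lorentz manifold}, Duke Math. J. 92 (1998), 321--333.

\end{thebibliography}

\end{document}
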